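\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Optimal convergence of particle methods]{On the optimal convergence of particle methods for an ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the particle methods which Jacobs, Ratiu, and Desbrun obtained by Lagrange-Poincar\'e reduction converge to solutions of the Euler equations at the best possible rate, once the interpolation method is suitably chosen. On any compact Riemannian manifold of dimension $d\geq 2$, with or without boundary, and for any solution of class $H^r$ with $r>d/2+1$, the $L^2$ error of $N$ particles is $O(N^{-r/d})$ on every compact interval of existence. We obtain this rate for a Hamiltonian method, which exists for all time and conserves energy and the particle form of Kelvin's circulation. We also obtain it for the non-holonomic method built on the unregularized kinetic energy. Neither method needs remeshing, or advance knowledge of the size of the solution or the length of the time interval. No method with $O(N)$ continuously chosen parameters has a better worst-case rate.
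\end{abstract}

\maketitle

\section{Introduction}
A particle method replaces a fluid by finitely many moving points, each carrying a small amount of data. If the method comes from a variational principle, it inherits conservation laws from the fluid. This does not tell us whether the particles follow the fluid, or how many are needed for a given accuracy. These two questions are the subject of this paper.

Let $(M,g)$ be a compact, connected, oriented, smooth Riemannian manifold of dimension $d\ge2$, with volume form $\mu$ and smooth, possibly empty, boundary. Let $\X^r$ be the space of divergence free vector fields of class $H^r$ tangent to $\partial M$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $P$ for the orthogonal projection onto $\X^0$, which is bounded on every $H^r$, $r\geq0$. The geodesic equation of the group of volume preserving diffeomorphisms \cite{Ar} is Euler's equation
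\begin{equation}\label{eq:euler}
\partial_tu+P\nabla_uu=0 .
\end{equation}
Denote by $\Sol(r,R,T)$ the set of solutions $u\in C([0,T];\X^r)$ with $\sup_t\|u(t)\|_{H^r}\le R$, and put $u_0=u(0)$. We always take $r>d/2+1$. This is the classical range of well-posedness \cite{EM}, and well-posedness fails at its endpoint \cite{BL}.

Let $X$ be the manifold of $N$-tuples of distinct interior points of $M$. Jacobs, Ratiu, and Desbrun \cite{JRD} reduce the fluid by the group of diffeomorphisms fixing a tuple $\odot\in X$ to order $k$. An \emph{interpolation method} then assigns a divergence free field to each prescribed $k$-jet of velocity at the particles. They obtain two finite dimensional systems. In the first, the fluid velocity is constrained non-holonomically to be an interpolant \cite[Theorem 5.1]{JRD}. In the second, the kinetic energy is regularized and the interpolation method is \emph{mechanical}, i.e., it minimizes this energy. The system is then Hamiltonian \cite[Corollary 5.1]{JRD} and obeys a particle form of Kelvin's theorem \cite[\S5.1]{JRD}. That paper suggests that Gronwall's inequality should give an error bound, but it contains no convergence theorem. We strengthen both results to convergence theorems with the optimal rate.

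\subsection{Organization and main contributions}
Call $\odot$ \emph{$h$-dense} if every point of $M$ lies within distance $h$ of some $\odot_i$. This can be arranged with $N\le Ch^{-d}$. Our results are the following.
\begin{enumerate}
\item For every $r>d/2+1$ and $k\ge0$ we construct a Hamiltonian particle method whose solutions are global and conserve energy and Kelvin's circulation at the particles (Proposition \ref{prop:global}). For every $u\in\Sol(r,R,T)$ and every $h$-dense $\odot$ with $h$ small, its velocity field $v$ satisfies
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\|v(t)-u(t)\|\le Ch^r
\end{equation}
(Theorem \ref{thm:ham}). The method does not depend on $R$ or $T$. If these are known, the Lagrangian can be taken right invariant, as in \cite[Corollary 5.1]{JRD}.
\item The non-holonomic method for the exact $L^2$ kinetic energy, with interpolation by divergence free splines, satisfies \eqref{eq:rate} for quasi-uniform initial positions (Theorem \ref{thm:nonhol}).
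\item The resulting rate $N^{-r/d}$ cannot be improved by any method whose initial state consists of $O(N)$ numbers depending continuously on $u_0$ (Theorem \ref{thm:lower}).
\end{enumerate}

Two features of the first method prevent a loss in the exponent. Its Lagrangian contains derivatives of order $\log(1/h)$, so a fixed ratio of particle spacing to smoothing length already makes the quadrature error a high power of $h$. Also, the smoothing length is a function of the particle positions, and grows as the flow distorts them.

In \S\ref{sec:prelim} we prove approximation inequalities whose dependence on the order of differentiation is explicit. The Hamiltonian method is treated in \S\ref{sec:ham}, the non-holonomic method in \S\ref{sec:nonhol}, and the lower bound in \S\ref{sec:lower}.

\subsection{Previous Work}
The Hamiltonian systems of \cite{JRD} were made explicit on $\R^d$, and studied numerically, in \cite{CHJM,CEHJM}. Those papers use the regularized equations of Mumford and Michor \cite{MM}, who compare them with \eqref{eq:euler} for short times and data of high regularity, with a rate in the regularization parameter. For $k=0$ the particles are the impulse particles of Oseledets \cite{Os} and Buttke \cite{Bu}. Cortez \cite{Cor} analyzed their accuracy and found a source of error which grows in time.

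Vortex blob methods converge to arbitrarily high order for sufficiently smooth flows \cite{Ha,BM,Cot}. In that theory the blobs must be much larger than the particle spacing, which costs part of the rate. For linear transport equations, optimal orders were recovered in \cite{CP,KR}. For the Euler equations in bounded domains, Gallou\"et and M\'erigot \cite{GM} proved convergence of a Hamiltonian particle scheme based on optimal transport, with a velocity error of order $h^{1/2}$. A different Hamiltonian discretization with a discrete Kelvin theorem has recently been proposed in \cite{RNGGC}. To our knowledge, \eqref{eq:rate} was not previously known for a Hamiltonian particle method, or for either method of \cite{JRD}, even on a flat torus.

Several of our tools are borrowed. Writing the error as a transported smooth field plus a quadrature error follows the analysis of vortex methods, especially \cite{Cot}. Lemma \ref{lem:sampling} is a sampling inequality of the kind found in \cite{RZ}, and rests on a discrete Remez inequality (compare \cite{Yo}). Inverse estimates for kernel interpolants, such as Lemma \ref{lem:splines}(iii), are familiar from \cite{NWW}. The lower bound uses the argument of DeVore, Howard, and Micchelli \cite{DHM}.

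\section{Preliminary Material}\label{sec:prelim}
In this section, constants depend only on $M$ unless stated otherwise. In particular, they do not depend on the order of differentiation.

\subsection{Charts and majorants}
The manifold $M$ has a compatible real analytic structure in which $\mu$ is the volume form of an analytic metric $g_0$. Indeed, the double of $M$ is diffeomorphic to an analytic submanifold of a Euclidean space \cite{Wh}. Replacing a defining function of $M$ by a $C^1$-close polynomial gives an analytic domain diffeomorphic to $M$. We scale its induced metric to the correct volume and apply Moser's theorem, which says that volume forms of equal integral on a compact connected manifold with boundary differ by a diffeomorphism \cite{BMPR}. The metric $g$ remains merely smooth.

Replacing the first coordinate by a primitive of the density gives analytic coordinates in which $\mu$ is a constant multiple of $dy$. Fix finitely many such coordinate systems, each defined near a closed cube $[0,1]^d$, so that the interiors of the cubes relative to $M$ cover $M$. We require each cube to meet $\partial M$ in the face $y_d=0$ or not at all. A \emph{chart} will mean one of these cubes. For a cube $Q$ put
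\[
|f|_{j,Q}^2=\sum_{|\beta|=j}\|\partial^\beta f\|_{L^2(Q)}^2 .
\]
For a vector field $w$, let $|w|_j^2$ be the sum of these quantities over all charts and components.

Given an order of truncation $j$, the \emph{majorant} of $f$ at $y$ with radius $\rho$ is
\[
\A_{y,\rho}(f)=\sum_{|\beta|\le j}\frac{|\partial^\beta f(y)|}{\beta!}\rho^{|\beta|}.
\]
Let $\A'$ and $\A''$ be the same sum restricted to $|\beta|\ge1$ and $|\beta|\geq2$. For maps and tensors we take the maximum over components. Multiplying and composing Taylor series shows that $\A$ is submultiplicative, and that $\A'_{y,\rho}(\psi)\le\rho'$ implies
\begin{equation}\label{eq:compose}
\begin{split}
\A_{y,\rho}(f\circ\psi)&\le\A_{\psi(y),\rho'}(f),\\
\A''_{y,\rho}(f\circ\psi)&\le|Df(\psi(y))|\,\A''_{y,\rho}(\psi)+\A''_{\psi(y),\rho'}(f).
\end{split}
\end{equation}
Here the norm of a matrix is its largest absolute row sum. Transition maps $\chi$ are analytic. So, for all $\rho$ below a fixed constant and uniformly in $j$,
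\begin{equation}\label{eq:transition}
\A'_{y,\rho}(\chi)\le C\rho,\qquad \A''_{y,\rho}(\chi)\le C\rho^2,\qquad \A_{y,\rho}(D\chi)\le C .
\end{equation}

\subsection{Approximation inequalities}
Let $p$ be a polynomial of degree less than $j$ in each variable, and let $Q=[-1,1]^d$. The classical inequalities of Nikolskii and Bernstein \cite[Chapter 4]{DL}, applied one variable at a time, give
\begin{align}
\|p\|_{L^\infty(Q)}&\le j^d\|p\|_{L^2(Q)},\label{eq:P1}\\
|p(z)|&\le e^{Cj\sqrt\delta}\|p\|_{L^\infty(Q)}\quad\text{if } z\in\mathbb C^d,\ \operatorname{dist}(z_i,[-1,1])\le\delta\le1\text{ for all }i,\label{eq:P2}\\
|\partial_ip(y)|&\le j(1-y_i^2)^{-1/2}\|p\|_{L^\infty(Q)}\quad\text{for } y\in Q.\label{eq:P3}
\end{align}

\begin{lem}\label{lem:taylor}
Let $Q$ be a cube of side $\ell$, let $y\in Q$, and let $f\in H^j(Q)$ with $j>d$. There is a polynomial $p$ of degree less than $j$, with the same derivatives as $f$ at $y$ up to order $j-d-1$, such that
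\[
\|f-p\|_{L^\infty(Q)}\le Cj^d\ell^{-d/2}(ed\ell/j)^j|f|_{j,Q}.
\]
\end{lem}

\begin{proof}
Choose $q$ of degree less than $j$ so that all derivatives of $f-q$ of order less than $j$ have mean zero. For $|\beta|=j-d$, the Poincar\'e and Sobolev inequalities in $H^d(Q)$ give $\|\partial^\beta(f-q)\|_{L^\infty}\le C\ell^{d/2}|f|_{j,Q}$. Let $p$ be $q$ plus the Taylor polynomial of $f-q$ at $y$ of degree $j-d-1$. Then
\[
|f-p|\le C\ell^{d/2}\frac{(d\ell)^{j-d}}{(j-d)!}|f|_{j,Q},
\]
and $1/(j-d)!\le j^d(e/j)^j$.
\end{proof}

\begin{lem}\label{lem:bernstein}
For every $\varepsilon>0$ there are $\kappa,C_\varepsilon>0$ with the following property. If $s>d$, $\alpha\le e^{-s/2}$, and $y$ lies in a cube $Q$ of side $s\alpha/(ed)$, then the majorant truncated at order $s-d-1$ satisfies
\[
\A_{y,\kappa s\alpha}(f)\le C_\varepsilon\,\alpha^{-d/2-\varepsilon}\big(\|f\|_{L^2(Q)}+\alpha^s|f|_{s,Q}\big).
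\]
\end{lem}

\begin{proof}
Call the quantity in parentheses $S$, and take $p$ from Lemma \ref{lem:taylor} with $j=s$. Then $\|p\|_{L^2(Q)}\le Cs^dS$, so $\|p\|_{L^\infty(Q)}\le Cs^{2d}\alpha^{-d/2}S$ by \eqref{eq:P1}. Now use \eqref{eq:P2} and Cauchy's estimates on the polydisc of radius $2\kappa s\alpha$ about $y$:
\[
\A_{y,\kappa s\alpha}(f)=\A_{y,\kappa s\alpha}(p)\le Cs^{2d}e^{Cs\sqrt\kappa}\alpha^{-d/2}S .
\]
For small $\kappa$ we have $s^{2d}e^{Cs\sqrt\kappa}\le C_\varepsilon e^{\varepsilon s/2}\le C_\varepsilon\alpha^{-\varepsilon}$.
\end{proof}

\begin{lem}\label{lem:sampling}
There is a constant $C$ such that, if $j>d$, $Cjh\le1$, and a vector field $\eta$ of class $H^j$ vanishes on an $h$-dense set, then $\|\eta\|\le(Ch)^j|\eta|_j$.
\end{lem}

\begin{proof}
Let $p\neq0$ have degree less than $j$ on $Q=[-1,1]^d$, and put $q=p\prod_i(1-y_i^2)^j$. By \eqref{eq:P2} applied to the cube $\frac12Q$, we have $\|p\|_{L^\infty(Q)}\le C^j\|q\|_{L^\infty(Q)}$. At a maximum point $y^*$ of $|q|$ it follows that $1-(y_i^*)^2\ge1/C$ for every $i$. By \eqref{eq:P3} there is a $\delta=\delta(d)>0$ such that the ball of radius $\delta/j$ about $y^*$ lies in $Q$, and $|p|\ge|q|\geq\frac12|q(y^*)|$ on this ball. Hence
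\begin{equation}\label{eq:remez}
\|p\|_{L^\infty(Q)}\le 2C^j\sup_Z|p|
\end{equation}
for every $Z\subset Q$ which meets all balls of radius $\delta/j$ contained in $Q$.

Divide each chart into equal cubes $Q$ of side between $Bjh$ and $2Bjh$. For a large constant $B$, the zeros of $\eta$ in $Q$ form such a set $Z$ after rescaling. Let $f$ be a component of $\eta$, and take $p$ from Lemma \ref{lem:taylor}. Since $p=p-f$ on $Z$, \eqref{eq:remez} gives $\|f\|_{L^\infty(Q)}\le C^j\|f-p\|_{L^\infty(Q)}$. Therefore $\|f\|_{L^2(Q)}\le(Ch)^j|f|_{j,Q}$. We square and sum over the cubes.
\end{proof}

The last inequality is proved in Appendix \ref{app:jackson}.

\begin{lem}\label{lem:jackson}
For $r\ge1$ there are $C_r$ and $s_r$ with the following property. If $s\ge s_r$, $e^{-s}\le\alpha\le e^{-s/2}$, and $u\in\X^r$, then some $w\in\X^s$ satisfies
\[
\|w-u\|+\alpha^s|w|_s\le C_r\alpha^r\|u\|_{H^r}.
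\]
\end{lem}

\section{A Hamiltonian Particle Method}\label{sec:ham}
Fix $k\ge0$ and an $h$-dense tuple $\odot\in X$. Put
\[
s=\lceil\log(1/h)\rceil,\qquad n=s-d-2,
\]
and assume that $h$ is so small that $s\ge2d+k+4$. Then $n\ge s/2$, $H^n\subset C^{k+2}$, and $H^s\subset C^{n+2}$. For $\alpha>0$, let $\lb\cdot,\cdot\rb_\alpha$ be the inner product on $\X^s$ with norm
\[
\|w\|_\alpha^2=\|w\|^2+\alpha^{2s}|w|_s^2 .
\]
We allow the smoothing length to be a smooth function $\alpha:X\to(0,\infty)$, bounded away from zero, and consider the Lagrangian
\[
L(\varphi,\dot\varphi)=\tfrac12\|\dot\varphi\circ\varphi^{-1}\|^2_{\alpha(\varphi(\odot))}.
\]
It is invariant under all volume preserving relabelings which fix $\odot$, and it is right invariant when $\alpha$ is constant.

\subsection{The equations of motion and Kelvin's circulation theorem}
Write $j^k_x\phi$ for the $k$-jet of a vector field $\phi$ at the points of $x\in X$.

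\begin{definition}
A \emph{particle momentum} at $x$ is a linear functional $m$ on divergence free fields which depends only on $j_x^k\phi$. Its \emph{velocity} is the field $v\in\X^s$ with $\lb v,\phi\rb_{\alpha(x)}=m(\phi)$ for all $\phi\in\X^s$.
\end{definition}

Thus $v$ has the least norm among fields with the same $k$-jet at $x$. In other words, it is given by the mechanical interpolation method. Let $[v,\phi]=\nabla_v\phi-\nabla_\phi v$. The particle method is the system
\begin{equation}\label{eq:ham}
\dot x_i=v(x_i),\qquad \frac{d}{dt}\,m(\phi)=m([v,\phi])+F(\phi)
\end{equation}
for all smooth $\phi\in\X^s$, where
\[
F(\phi)=s\,\alpha^{2s}|v|_s^2\;d(\log\alpha)_x\big(\phi(x_1),\dots,\phi(x_N)\big).
\]

These are the Euler-Lagrange equations of the reduced kinetic energy $\frac12\|v\|^2_{\alpha(x)}$ on the jet space $X^{(k)}$ of \cite{JRD}, written in spatial variables, so they form a Hamiltonian system. Indeed, by the minimizing property of $v$, the variation $\delta x_i=\phi(x_i)$, $\delta v=\partial_t\phi+[v,\phi]$ changes this energy by $m(\partial_t\phi+[v,\phi])+F(\phi)$. For constant $\alpha$ we have $F=0$, and \eqref{eq:ham} is the system of \cite[Corollary 5.1]{JRD}. The jets carried by the particles are those of the flow of $v$.

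\begin{prop}\label{prop:global}
The system \eqref{eq:ham} has a unique global solution for every initial condition with $x(0)=\odot$, and $\|v\|_{\alpha(x)}$ is constant. If $\varphi_t$ is the flow of $v$, then for every $\phi\in\X^n$,
\begin{equation}\label{eq:duhamel}
m_t(\varphi_{t*}\phi)=m_0(\phi)+\int_0^tF_\tau(\varphi_{\tau*}\phi)\,d\tau .
\end{equation}
In particular, $m_t(\varphi_{t*}\phi)$ is constant whenever $\phi$ vanishes at $\odot$.
\end{prop}

The last quantities are the Kelvin circulations of \cite[\S5.1]{JRD}.

\begin{proof}
In charts, $m(\phi)=\sum_ip_i(j^k_{x_i}\phi)$, where each $p_i$ is a functional on divergence free polynomial fields of degree at most $k$. The second equation in \eqref{eq:ham} becomes
\[
\sum_i\dot p_i(j^k_{x_i}\phi)=\sum_ip_i\big(j^k_{x_i}[v-v(x_i),\phi]\big)+F(\phi).
\]
The right side depends only on $j^k_x\phi$. Since $H^s\subset C^{k+2}$, both $v\in\X^s$ and $j_x^{k+1}v$ are locally Lipschitz functions of $(x,p)$. So \eqref{eq:ham} is a locally Lipschitz differential equation, and it remains valid for all divergence free $\phi$ of class $C^{k+1}$.

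The energy is $H=\frac12\|v\|_\alpha^2=\sup_w\big(m(w)-\frac12\|w\|_\alpha^2\big)$. Hence
\[
\dot H=\dot m(v)-s\alpha^{2s}|v|_s^2\tfrac{d}{dt}\log\alpha=m([v,v])=0 .
\]
As $\alpha$ is bounded below, $v$ is bounded in $C^{n+2}$. The particles are carried by its flow, so on bounded time intervals $x$ stays in a compact subset of $X$. There $|\dot p|\le C(1+|p|)$, and the solution is global.

Finally, $\phi_t=\varphi_{t*}\phi$ satisfies $\partial_t\phi_t=-[v,\phi_t]$, which gives \eqref{eq:duhamel}. If $\phi$ vanishes at $\odot$, then $\phi_t$ vanishes at $x(t)$, and so $F_t(\phi_t)=0$.
\end{proof}

\subsection{The smoothing length and the initial data}
Fix a smooth embedding of $M$ in a Euclidean space. With $q=\lceil2\log N\rceil$, define the \emph{distortion} of $x\in X$ by
\[
\D(x)=1+\bigg(\sum_{i<j}\frac{|x_i-x_j|^q}{|\odot_i-\odot_j|^q}\bigg)^{1/q}.
\]
This is a smooth function on $X$. The second term lies between the largest of the ratios $|x_i-x_j|/|\odot_i-\odot_j|$ and $e$ times that ratio. Along a vector field $\phi$, the logarithmic derivative of each ratio is at most $C\|\phi\|_{C^1}$ in absolute value. Hence
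\begin{equation}\label{eq:dD}
\big|d(\log\D)_x\big(\phi(x_1),\dots,\phi(x_N)\big)\big|\le C\|\phi\|_{C^1},
\end{equation}
where $C$ depends only on $M$.

For $\phi\in\X^n$, let $\Pi\phi$ minimize $\|w\|^2+|w|_n^2$ among all $w\in\X^n$ with $j^k_\odot w=j^k_\odot\phi$. The initial data associated to $u_0$ are
\begin{equation}\label{eq:init}
x(0)=\odot,\qquad m_0(\phi)=(u_0,\Pi\phi).
\end{equation}
Since $\Pi$ is an orthogonal projection, Lemma \ref{lem:sampling} gives, for small $h$,
\begin{equation}\label{eq:quad}
|m_0(\phi)-(u_0,\phi)|\le(Ch)^n\|u_0\|\big(\|\phi\|+|\phi|_n\big),
\end{equation}
again with $C$ depending only on $M$.

\subsection{Convergence}

\begin{thm}\label{thm:ham}
Let $r>d/2+1$ and $k\ge0$. There are $\theta_0,C_0>0$, depending only on $M$ and $r$, with the following property. Let $0<\theta\le\theta_0$ and $R,T>0$, and choose either
\begin{itemize}
\item[{\rm(a)}] $\alpha(x)=h\,\D(x)/\theta$, or
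\item[{\rm(b)}] $\alpha=h\,\D_0/\theta$, for a constant $\D_0\ge C_0e^{C_0(1+R)T}$.
\end{itemize}
Then there are $C,h_0>0$ such that, for all $h\le h_0$, all $h$-dense $\odot$, and all $u\in\Sol(r,R,T)$, the solution of \eqref{eq:ham} and \eqref{eq:init} satisfies
\[
\sup_{0\le t\le T}\|v(t)-u(t)\|\le Ch^r .
\]
\end{thm}

\begin{proof}
Choose $\gamma\in(0,1)$ with $1+d/2+\gamma<r$, so that $H^r\subset C^{1,\gamma}$. Take $\kappa$ from Lemma \ref{lem:bernstein} with $\varepsilon=\gamma/4$. Constants $C_M$ depend only on $M$. Constants $C$, and the required smallness of $h$, may also depend on $k,r,R,T,\theta,\D_0$. We shall have $\theta_0\le1\le C_0$, so that $\alpha\ge h\ge e^{-s}$. Majorants are truncated at order $n+1$ unless stated otherwise. Put
\[
\alpha_t=\alpha(x(t)),\qquad\rho_t=\kappa s\alpha_t,\qquad \E(t)=\|v(t)-u(t)\|+\alpha_t^s|v(t)|_s .
\]
We assume that on an interval $[0,t_*]\subset[0,T]$,
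\begin{equation}\label{eq:boot}
\alpha_t\le e^{-s/2},\qquad\E(t)\le\alpha_t^{1+d/2+\gamma},
\end{equation}
and we prove that $\alpha_t\le Ch$ and $\E(t)\le Ch^r$ there.

\smallskip
\emph{Step 1: the velocity is almost affine at scale $\rho_t$.} Let $y$ be a point of a chart, and let $Q$ be a subcube of side $s\alpha_t/(ed)$ containing it. Let $a$ be the affine Taylor polynomial of $u(t)$ at $y$. By \eqref{eq:boot} and the $C^{1,\gamma}$ bound on $u$,
\[
\|v-a\|_{L^2(Q)}+\alpha_t^s|v-a|_{s,Q}\le C(s\alpha_t)^{1+d/2+\gamma}.
\]
Powers of $s$ are negligible against powers of $\alpha_t$, so Lemma \ref{lem:bernstein} gives
\begin{equation}\label{eq:affine}
\A_{y,\rho_t}(v-a)\le\alpha_t^{1+\gamma/2}.
\end{equation}
Consequently $\|v\|_{C^1}\le\|u\|_{C^1}+1$. The Lipschitz constant of $\varphi_t$, and hence $\D(x(t))$, is therefore at most $C_0e^{C_0(1+R)T}$ for a suitable $C_0=C_0(M,r)$. In both cases (a) and (b) we obtain
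\begin{equation}\label{eq:alpha}
h\,\D(x(t))/\theta\le\alpha_t\le Ch .
\end{equation}
Now \eqref{eq:affine} gives
\begin{equation}\label{eq:v2}
\A''_{y,\rho_t}(v)\le Ch^{1+\gamma/2},\qquad\|v\|_{C^2}\le Ch^{\gamma/2-1}.
\end{equation}
By Gronwall's inequality, the maps $\varphi_t\circ\varphi_\tau^{-1}$, for $t,\tau\in[0,t_*]$, have first derivatives bounded by $C$ and second derivatives bounded by $Ch^{\gamma/2-1}$.

\smallskip
\emph{Step 2: the particles detect the stretching of the flow.} Regard $\varphi_t$ as a map into the ambient Euclidean space, and let $G$ be the largest norm of its differential in the charts. Suppose this is attained at $y$ in the direction $\nu$. In the same chart, take a segment of length $Bh$ parallel to $\nu$ and within distance $C_MBh$ of $y$.

By the bound on second derivatives, the images of its endpoints are at least $GBh-o(h)$ apart. Moving each endpoint to a point of $\odot$ within distance $h$ moves its image by at most $C_MGh$. For $B$ large, depending only on $M$, we thus find $i,j$ with
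\[
|\odot_i-\odot_j|\le C_MBh,\qquad|x_i(t)-x_j(t)|\ge\tfrac12GBh-o(h).
\]
It follows that, in any pair of charts,
\begin{equation}\label{eq:stretch}
|D\varphi_t|\le C_1\D(x(t)),\qquad C_1=C_1(M)\ge1 .
\end{equation}

\smallskip
\emph{Step 3: high derivatives of transported fields.} Put $\rho_*=\kappa sh/(2C_1\theta)$. Fix $y$ in a chart and let $Y(t)=\A''_{y,\rho_*}(\varphi_t)$. As long as $Y\le\rho_*$, \eqref{eq:stretch} and \eqref{eq:alpha} give
\begin{equation}\label{eq:flowmaj}
\A'_{y,\rho_*}(\varphi_t)\le\big(C_1\D(x(t))+1\big)\rho_*\le\rho_t .
\end{equation}
While $\varphi_t(y)$ stays in one chart, we apply \eqref{eq:compose} and \eqref{eq:v2} to $\partial_t\varphi_t=v\circ\varphi_t$ and get
\[
Y(t)\le Y(t_0)+C\int_{t_0}^t\big(Y+h^{1+\gamma/2}\big)\,d\tau .
\]
By \eqref{eq:transition}, a change of target chart replaces $Y$ by at most $C(Y+\rho_t^2)$. Since $v$ is bounded, at most $C$ changes are needed. Starting from $Y(0)=0$, we obtain $Y\le Ch^{1+\gamma/2}<\rho_*$. Hence \eqref{eq:flowmaj} holds on all of $[0,t_*]$.

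Let $\phi\in\X^s$. Then $\varphi_t^*\phi=(D\varphi_t)^{-1}\phi\circ\varphi_t$ lies in $\X^n$. Truncated at order $n$, the majorants of the entries of $D\varphi_t$ are at most $(n+1)\rho_t/\rho_*\le Cs$. The determinant of $D\varphi_t$ is a constant depending only on the two charts. Cramer's rule, \eqref{eq:compose}, and Lemma \ref{lem:bernstein} therefore give, at order $n$,
\[
\A_{y,\rho_*}(\varphi_t^*\phi)\le Cs^{d-1}\A_{\varphi_t(y),\rho_t}(\phi)\le Ch^{-d}\|\phi\|_{\alpha_t}.
\]
Since $\beta!\le s^n$ for $|\beta|=n$, we conclude that
\begin{equation}\label{eq:pull}
\|\varphi_t^*\phi\|+|\varphi_t^*\phi|_n\le Ch^{-d}\Big(\frac{2C_1\theta}{\kappa h}\Big)^n\|\phi\|_{\alpha_t}.
\end{equation}

\smallskip
\emph{Step 4: comparison with a transported smooth momentum.} Define $\bar u(t)\in\X^0$ by
\[
(\bar u(t),\phi)=(u_0,\varphi_t^*\phi),\qquad\phi\in\X^0 .
\]
That is, we push the one-form $u_0^\flat$ forward by $\varphi_t$ and apply $P$. By \eqref{eq:quad} and \eqref{eq:pull},
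\[
|m_0(\varphi_t^*\phi)-(\bar u(t),\phi)|\le Ch^{-d}(C_2\theta/\kappa)^n\|\phi\|_{\alpha_t},\qquad C_2=C_2(M).
\]
We now fix $\theta_0=\min\{1,\kappa e^{-2(r+d)}/C_2\}$. As $n\ge s/2$ and $e^{-s}\le h$, the right side is at most $Ch^r\|\phi\|_{\alpha_t}$.

Next we estimate the force. By \eqref{eq:dD}, $|F_\tau(\phi')|\le Cs\E(\tau)^2\|\phi'\|_{C^1}$. For $\phi'=(\varphi_t\circ\varphi_\tau^{-1})^*\phi$, Step 1 and Lemma \ref{lem:bernstein} give
\[
\|\phi'\|_{C^1}\le C\big(\|\phi\|_{C^1}+h^{-1}\|\phi\|_{C^0}\big)\le Ch^{-1-d/2-\gamma/4}\|\phi\|_{\alpha_t}.
\]
Thus $|F_\tau(\phi')|\le C\E(\tau)\|\phi\|_{\alpha_t}$ by \eqref{eq:boot} and \eqref{eq:alpha}. Applying \eqref{eq:duhamel} to $\varphi_t^*\phi$, we arrive at
\begin{equation}\label{eq:consistent}
|\lb v(t),\phi\rb_{\alpha_t}-(\bar u(t),\phi)|\le C\Big(h^r+\int_0^t\E\,d\tau\Big)\|\phi\|_{\alpha_t}.
\end{equation}

\smallskip
\emph{Step 5: stability.} Put $z=\bar u-u$. Let $w$ be the approximation of $u(t)$ given by Lemma \ref{lem:jackson}, so that $|\lb w,\phi\rb_{\alpha_t}-(u,\phi)|\le Ch^r\|\phi\|_{\alpha_t}$. Taking $\phi=v-w$ here and in \eqref{eq:consistent}, we bound $\|v-w\|_{\alpha_t}$ and find
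\begin{equation}\label{eq:E}
\E(t)\le C\Big(\|z(t)\|+h^r+\int_0^t\E\,d\tau\Big).
\end{equation}
The field $z$ lies in $C([0,T];\X^1)\cap C^1([0,T];\X^0)$, and $z(0)=0$. For $\phi\in\X^1$, the definition of $\bar u$ and equation \eqref{eq:euler} give
\[
(\partial_t\bar u,\phi)=(\bar u,[v,\phi]),\qquad(\partial_tu,\phi)=(u,[u,\phi]).
\]
We subtract, take $\phi=z$, and integrate by parts:
\begin{align*}
\tfrac12\tfrac{d}{dt}\|z\|^2&=(z,[v,z])+(u,[v-u,z])\\
&=-(z,\nabla_zv)-(\nabla_{v-u}u,z)+(\nabla_zu,v-u)\le C\|z\|\big(\|z\|+\E\big).
\end{align*}
Together with \eqref{eq:E} and Gronwall's inequality, this gives $\E\le Ch^r$ on $[0,t_*]$.

It remains to justify \eqref{eq:boot}. At $t=0$ we have $\alpha_0\le Ch$ and $\varphi_0=\mathrm{id}$. So \eqref{eq:pull}, \eqref{eq:consistent}, and \eqref{eq:E} hold at that time with no assumption on $v$, and $\E(0)\le Ch^r$. For small $h$, the bounds $\alpha_t\le Ch$ and $\E\le Ch^r$ imply \eqref{eq:boot} with strict inequalities. By continuity we may take $t_*=T$.
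\end{proof}

\begin{remark}
By \eqref{eq:affine}, $v$ also converges to $u$ in $C^1$, and $\|v-u\|_{C^0}=o(h)$. Each particle therefore stays within $o(h)$ of the fluid trajectory with the same starting point. Note also that the order of convergence does not depend on $k$. \quad$\lozenge$
\end{remark}

\section{The Non-holonomic Particle Method}\label{sec:nonhol}
We now keep the exact kinetic energy $\frac12\|v\|^2$. Fix $k\ge0$ and an integer $\sigma\ge d+k+3$, and give $\X^\sigma$ the inner product $\lb v,w\rb_{H^\sigma}=\sum_{j\le\sigma}(\nabla^jv,\nabla^jw)$. Let
\[
\mathfrak g_x=\{\eta\in\X^\sigma\mid j^k_x\eta=0\}.
\]
Let $W_x$ be its orthogonal complement and $I_x$ the orthogonal projection onto $W_x$. Thus $I_xw$ is the interpolant of $j^k_xw$ of least $H^\sigma$ norm. For this interpolation method, the constrained Euler-Lagrange equations of \cite[Theorem 5.1]{JRD} read
\begin{equation}\label{eq:lda}
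v\in W_x,\qquad\dot x_i=v(x_i),\qquad(\partial_tv+\nabla_vv,\phi)=0\quad\text{for all }\phi\in W_x .
\end{equation}
We take $x(0)=\odot$, and let $v(0)$ be the $L^2$-orthogonal projection of $u_0$ onto $W_\odot$.

Call $x$ \emph{$(h,\lambda)$-uniform} if it is $h$-dense and its points are at distance at least $\lambda h$ from each other and from $\partial M$. Put $\|w\|_{(h)}=\|w\|+h^\sigma\|w\|_{H^\sigma}$. The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\|w\|_{C^0}+h\|w\|_{C^1}\le Ch^{-d/2}\|w\|_{(h)} .
\end{equation}

\begin{lem}\label{lem:splines}
Let $x$ be $(h,\lambda)$-uniform with $h$ small. The following hold, with constants depending only on $M,k,\sigma,\lambda$.
\begin{itemize}
\item[{\rm(i)}] $\|\eta\|_{(h)}\le Ch^\sigma\|\eta\|_{H^\sigma}$ for $\eta\in\mathfrak g_x$.
\item[{\rm(ii)}] For $w\in\X^\sigma$ there is a smooth $b\in\X^\sigma$ with $j^k_xb=j^k_xw$ and $h^j\|b\|_{H^j}\le C\|w\|_{(h)}$ for $0\le j\le\sigma+1$.
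\item[{\rm(iii)}] $\|w\|_{(h)}\le C\|w\|$ for $w\in W_x$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:sampling}. For (ii), choose disjoint interior coordinate balls of radius $c\lambda h$ about the $x_i$. The Taylor polynomial of $w$ at $x_i$ of degree $k$ is divergence free. By Poincar\'e's formula, its contraction with $\mu$ is the differential of a polynomial $(d-2)$-form. Cut these forms off in the balls, and let $i_b\mu$ be the differential of their sum. By scaling,
\[
h^j\|b\|_{H^j}\le CS,\qquad S^2=h^d\sum_i\sum_{|\beta|\le k}h^{2|\beta|}|\partial^\beta w(x_i)|^2 .
\]
The Sobolev and interpolation inequalities on the rescaled balls give $S\le C_\varepsilon\|w\|+\varepsilon h^\sigma\|w\|_{H^\sigma}$ for every $\varepsilon>0$. This proves (ii). If $w\in W_x$, then $\|w\|_{H^\sigma}\le\|b\|_{H^\sigma}$, and a small choice of $\varepsilon$ proves (iii).
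\end{proof}

The construction of $b$ also shows that divergence free jets at distinct interior points can be prescribed independently. Since $H^\sigma\subset C^{k+3}$, the Riesz representatives of a basis of jet functionals form a local frame of $W_x$ which is $C^2$ in $x$. In this frame \eqref{eq:lda} is a differential equation with $C^1$ coefficients. Taking $\phi=v$ shows that it conserves $\|v\|$. Its solutions therefore continue as long as $x$ stays in a compact subset of $X$.

\begin{thm}\label{thm:nonhol}
Let $d/2+1<r\le\sigma$ and $\lambda,R,T>0$. There are $C,h_0>0$ such that, for all $h\le h_0$, all $(h,\lambda)$-uniform $\odot$, and all $u\in\Sol(r,R,T)$, the solution of \eqref{eq:lda} exists on $[0,T]$ and
\[
\sup_{0\le t\le T}\|v(t)-u(t)\|\le Ch^r .
\]
\end{thm}

\begin{proof}
Extend $u(t)$ in charts, truncate its frequencies at $1/h$, patch the results together, and apply $P$. This gives a smooth $U\in\X^\sigma$ with
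\[
\|U-u\|\le Ch^r,\qquad\|U\|_{H^\sigma}+h\|U\|_{H^{\sigma+1}}\le Ch^{r-\sigma},\qquad\|U\|_{C^1}\le L,
\]
where $L$ depends only on $M,r,R$. Put $E=\|v-u\|+h^r$ and fix $r'\in(1+d/2,r)$. We assume that on an interval $[0,t_*]$,
\begin{equation}\label{eq:boot2}
\|v\|_{C^1}\le L+1,\qquad E\le h^{r'} .
\end{equation}
Then $x(t)$ is $(Ch,\lambda/C)$-uniform, so Lemma \ref{lem:splines} applies. Part (i) gives $\|U-I_xU\|_{(h)}\le Ch^r$, and part (iii) applied to $v-I_xU$ gives
\begin{equation}\label{eq:vU}
\|v-U\|_{(h)}\le CE,\qquad\|v-U\|_{C^1}\le Ch^{-1-d/2}E .
\end{equation}
The residual $\mathcal R=\partial_tv+P\nabla_vv$ is $L^2$-orthogonal to $W_x$. Our main task is to prove that $\|\mathcal R\|\le CE$.

Fix $t$. Let $\tilde v=U+b$, where $b$ is given by Lemma \ref{lem:splines}(ii) for $w=v-U$. Then $\tilde v$ is smooth, $\tilde v(x_i)=v(x_i)$, and
\begin{equation}\label{eq:tilde}
\begin{gathered}
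\|\tilde v-v\|\le CE,\qquad\|\tilde v\|_{C^1}\le C,\\
\|v\|_{H^\sigma}+\|\tilde v\|_{H^\sigma}+h\|\tilde v\|_{H^{\sigma+1}}\le Ch^{-\sigma}E .
\end{gathered}
\end{equation}
Let $\psi_\tau$ be the flow of the fixed field $\tilde v$. After a change of variables, we see that
\[
a_\tau(\phi,\eta)=\lb\psi_{\tau*}\phi,\psi_{\tau*}\eta\rb_{H^\sigma}
\]
is a smooth family of equivalent inner products on $\X^\sigma$. Put $w_\tau=\psi_\tau^*v(t+\tau)$. Since $v(t+\tau)\in W_{x(t+\tau)}$, the functional $a_\tau(w_\tau,\cdot)$ is a combination, with $C^1$ coefficients, of derivatives of order at most $k$ at the points $\psi_\tau^{-1}(x_i(t+\tau))$. These points have zero velocity at $\tau=0$. The functional is therefore differentiable in the dual of $\X^\sigma$, and its derivative at $\tau=0$ annihilates $\mathfrak g_x$. Hence $w_\tau$ is differentiable in $\X^\sigma$, and its derivative $Z=\partial_tv+[\tilde v,v]$ satisfies
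\[
\lb Z,\eta\rb_{H^\sigma}=-a_0'(v,\eta),\qquad\eta\in\mathfrak g_x .
\]

Set $Y=Z+P\nabla_v\tilde v=\partial_tv+P\nabla_{\tilde v}v$. Then $Y\in\X^\sigma$, and $\|\mathcal R-Y\|\le CE$ by \eqref{eq:tilde}. For $\eta\in\mathfrak g_x$, expanding the brackets in $a_0'$ gives
\begin{equation}\label{eq:Y}
\lb Y,\eta\rb_{H^\sigma}=B(v,\eta)-\lb(1-P)\nabla_v\tilde v,\eta\rb_{H^\sigma}-\lb v,\nabla_\eta\tilde v\rb_{H^\sigma}.
\end{equation}
Here $B(v,\eta)=\lb\nabla_{\tilde v}v,\eta\rb_{H^\sigma}+\lb v,\nabla_{\tilde v}\eta\rb_{H^\sigma}$, extended by continuity from smooth fields. The terms of highest order in $B$ cancel, because $\tilde v$ is divergence free and tangent to $\partial M$.

Write $\Gamma(w)=\|\tilde v\|_{C^1}\|w\|_{H^\sigma}+\|w\|_{C^1}\|\tilde v\|_{H^\sigma}$. The standard product, commutator, and pressure estimates (\cite{Te}, \cite[Chapters 13 and 17]{Ta}) are
\begin{align*}
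|B(v,\eta)|&\le C\big(\Gamma(v)\|\eta\|_{H^\sigma}+\Gamma(\eta)\|v\|_{H^\sigma}\big),\\
\|(1-P)\nabla_v\tilde v\|_{H^\sigma}&\le C\,\Gamma(v),\\
\|\nabla_\eta\tilde v\|_{H^\sigma}&\le C\big(\|\eta\|_{C^0}\|\tilde v\|_{H^{\sigma+1}}+\|\eta\|_{H^\sigma}\|\tilde v\|_{C^1}\big).
\end{align*}
The second holds because $(1-P)\nabla_v\tilde v=\nabla p$, where $\Delta p=\operatorname{tr}(\nabla v\,\nabla\tilde v)+\operatorname{Ric}(v,\tilde v)$, and the Neumann datum of $p$ is the second fundamental form evaluated on $v$ and $\tilde v$.

By \eqref{eq:tilde}, $\Gamma(v)\le Ch^{-\sigma}E$. By Lemma \ref{lem:splines}(i), \eqref{eq:GN}, and \eqref{eq:boot2},
\[
\Gamma(\eta)+\|\nabla_\eta\tilde v\|_{H^\sigma}\le C(1+h^{-1-d/2}E)\|\eta\|_{H^\sigma}\le C\|\eta\|_{H^\sigma}.
\]
So \eqref{eq:Y} is bounded by $Ch^{-\sigma}E\|\eta\|_{H^\sigma}$. Taking $\eta=Y-I_xY$ gives $\|\eta\|_{H^\sigma}\le Ch^{-\sigma}E$, and hence $\|\eta\|\le CE$. Since $\mathcal R$ is orthogonal to $W_x$,
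\[
\|\mathcal R\|\le\|\mathcal R-I_xY\|\le CE .
\]

We can now compare with \eqref{eq:euler}:
\[
\tfrac12\tfrac{d}{dt}\|v-u\|^2=(\mathcal R,v-u)-(\nabla_{v-u}u,v-u)\le CE^2 .
\]
Also $\|v(0)-u_0\|\le\|I_\odot U-u_0\|\le Ch^r$, so $E\le Ch^r$ on $[0,t_*]$. For small $h$, this bound and \eqref{eq:vU} make both inequalities in \eqref{eq:boot2} strict. They are also strict at $t=0$, where \eqref{eq:vU} needs only the uniformity of $\odot$. Under \eqref{eq:boot2}, $x$ stays in a compact subset of $X$. By continuity, the solution and the estimate extend to $[0,T]$.
\end{proof}

\section{Optimality of the Rate}\label{sec:lower}
For a fixed $\lambda$ small enough, maximal separated sets provide $(h,\lambda)$-uniform tuples with $N\le Ch^{-d}$. Theorems \ref{thm:ham} and \ref{thm:nonhol} then give the error $O(N^{-r/d})$. In both methods, the initial state consists of at most $CN$ numbers depending linearly on $u_0$. The next theorem shows that no such scheme does better, whatever its dynamics. It also covers schemes in which the initial positions depend continuously on $u_0$.

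\begin{thm}\label{thm:lower}
Let $r>d/2+1$ and $R,T>0$. There is $c>0$ with the following property. Let $K\geq1$, and let $a$ be an $H^r$-continuous map from the set of initial values of $\Sol(r,R,T)$ to $\R^K$. Then for every $t\in[0,T]$ and every map $b:\R^K\to L^2$,
\[
\sup_{u\in\Sol(r,R,T)}\|u(t)-b(a(u_0))\|\ge cK^{-r/d}.
\]
\end{thm}

\begin{proof}
Fix an integer $j>r$. In the interior of one chart, take $K+1$ disjointly supported translates of a divergence free bump, dilated to a scale $\ell$ comparable to $K^{-1/d}$. On their span, $\|w\|_{H^j}\le C\ell^{-j}\|w\|$. Let $\Sigma$ be the sphere $\|w\|=\delta\ell^r$ in this span.

The smooth solution of \eqref{eq:euler} with initial value $w\in\Sigma$ conserves its $L^2$ norm and satisfies
\[
\|u(t)\|_{H^j}\le\|w\|_{H^j}\exp\Big(C\int_0^t\|u\|_{C^1}\,d\tau\Big).
\]
It continues as long as the integral is finite \cite[Chapter 17, \S3]{Ta}. By interpolation,
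\[
\|u(t)\|_{C^1}\le C\|u(t)\|_{H^r}\le C\delta\exp\Big(C\int_0^t\|u\|_{C^1}\,d\tau\Big).
\]
So for a small $\delta$, independent of $K$, all these solutions belong to $\Sol(r,R,T)$.

By the Borsuk-Ulam theorem, $a(w)=a(-w)$ for some $w\in\Sigma$. The corresponding solutions $u^\pm$ satisfy $\frac{d}{dt}\|u^+-u^-\|^2\ge-CR\|u^+-u^-\|^2$. Hence $\|u^+(t)-u^-(t)\|\ge2\delta\ell^re^{-CRT}$, and one of them is at least half this distance from $b(a(w))$.
\end{proof}

\section{Conclusions}
With suitable interpolation methods, both particle systems of \cite{JRD} approximate an ideal fluid at the best rate possible for $O(N)$ degrees of freedom. This holds on every compact manifold and throughout the range $r>d/2+1$. In particular, a Hamiltonian structure and the particle form of Kelvin's theorem cost nothing in the order of accuracy.

The methods do depend on the order sought, through $\theta$ or $\sigma$, and our constants grow with $R$ and $T$. We have made no claim about computational cost or conditioning. Questions left for future work include:
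\begin{itemize}
\item Discretizing \eqref{eq:ham} in time, and approximating its kernel, without losing the rate.
\item Treating non-compact manifolds, and solutions below the threshold $r=d/2+1$, such as planar flows with bounded vorticity.
\item Extending the estimates to the complex fluids considered in \cite[\S6]{JRD}.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:jackson}}\label{app:jackson}
Let $\|u\|_{H^r}=1$. The $(d-1)$-form $i_u\mu$ is closed, and its pull-back to $\partial M$ vanishes. The Hodge-Morrey decomposition for $g_0$ (\cite[\S2.4]{Sch}, with interpolation for non-integer $r$) gives
\[
i_u\mu=d\psi+\omega,\qquad\|\psi\|_{H^{r+1}}+\|\omega\|\le C_r .
\]
Here $\psi$ and $\omega$ pull back to zero on $\partial M$, and $\omega$ lies in the finite dimensional space of closed and coclosed forms with this property. Locally, the Hodge dual of $\omega$ is the differential of a harmonic function with zero Neumann data. Such functions are analytic up to an analytic boundary \cite[Chapter 8]{LM}. Hence the derivatives of $\omega$ of order $s$ are bounded by $C_rC^ss!$.

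We smooth $\psi$ while keeping its boundary condition. By a partition of unity, we may assume that $\psi$ is supported in a fixed compact subset of the relative interior of one chart. Let $\Lambda=\delta/\alpha$, where $\delta\in(0,1)$ will be fixed below. Extend each component $f$ of $\psi$ to $H^{r+1}(\R^d)$, and let $f_\Lambda$ be its Fourier truncation to $|\xi|\le\Lambda$.

In a boundary chart, the components not involving $dy_d$ vanish on $y_d=0$. For these components, the trace inequality gives
\[
\|f_\Lambda(\cdot,0)\|_{L^2}^2\le2\|f_\Lambda-f\|_{L^2}\|\partial_d(f_\Lambda-f)\|_{L^2}\le C_r\Lambda^{-2r-1},
\]
and we subtract from $f_\Lambda$ the function $f_\Lambda(y',0)\sin(\Lambda y_d)/(\Lambda y_d)$. This correction has spectrum in $|\xi|\le2\Lambda$ and $L^2$ norm at most $C_r\Lambda^{-r-1}$.

In all cases we now have a function $\tilde f$ with spectrum in $|\xi|\le2\Lambda$, satisfying the required boundary condition, and with $\|\tilde f-f\|_{H^1}\le C_r\Lambda^{-r}$. Multiply it by a fixed Gevrey cutoff $\zeta$, supported in the relative interior of the chart and equal to one on the support of $\psi$, with $|\partial^\beta\zeta|\le C^{|\beta|+1}(\beta!)^2$. The functions $\zeta\tilde f$ are the components of a form $\psi_\Lambda$ whose pull-back to $\partial M$ vanishes. Define $w$ by $i_w\mu=d\psi_\Lambda+\omega$. Then $w$ is smooth, divergence free, and tangent to $\partial M$, and $\|w-u\|\le C_r\Lambda^{-r}$.

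To estimate $|w|_s$, use majorants truncated at order $s+1$, with radius $\rho=s/\Lambda$. Since $|\partial^\beta\tilde f|\le C_r\Lambda^{d/2}(2\Lambda)^{|\beta|}$, we have $\A_{y,\rho}(\tilde f)\le C_r\Lambda^{d/2}e^{2ds}$. For large $s$ the product $s\rho$ is small, so $\A_{y,\rho}(\zeta)\le C$. By \eqref{eq:compose} and \eqref{eq:transition}, in every chart
\[
\A_{y,\rho/C}(\psi_\Lambda)\le C_r\Lambda^{d/2}e^{2ds}.
\]
The derivatives of $\psi_\Lambda$ of order $s+1$ are therefore at most $C_rC^s\Lambda^{s+1+d/2}$. As $s\le\Lambda\le e^s$ for large $s$, we obtain $\alpha^s|w|_s\le C_r(C\delta)^s$, where $C$ depends only on $M$. Choosing $\delta$ with $C\delta\le e^{-r}$ makes this at most $C_re^{-rs}\le C_r\alpha^r$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Ar} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.

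\bibitem{BM} J.~T. Beale and A.~Majda, \emph{Vortex methods I, II}, Math. Comp. 39 (1982), 1--27, 29--52.

\bibitem{BL} J.~Bourgain and D.~Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

\bibitem{BMPR} M.~Bruveris, P.~W. Michor, A.~Parusi\'nski, and A.~Rainer, \emph{Moser's theorem on manifolds with corners}, Proc. Amer. Math. Soc. 146 (2018), 4889--4897.

\bibitem{Bu} T.~F. Buttke, \emph{Velicity methods: Lagrangian numerical methods which preserve the Hamiltonian structure of incompressible fluid flow}, in Vortex Flows and Related Numerical Methods, Kluwer, 1993, 39--57.

\bibitem{CP} A.~Cohen and B.~Perthame, \emph{Optimal approximations of transport equations by particle and pseudoparticle methods}, SIAM J. Math. Anal. 32 (2000), 616--636.

\bibitem{Cor} R.~Cortez, \emph{On the accuracy of impulse methods for fluid flow}, SIAM J. Sci. Comput. 19 (1998), 1290--1302.

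\bibitem{CEHJM} C.~J. Cotter, J.~Eldering, D.~D. Holm, H.~O. Jacobs, and D.~M. Meier, \emph{Weak dual pairs and jetlet methods for ideal incompressible fluid models in $n\ge2$ dimensions}, J. Nonlinear Sci. 26 (2016), 1723--1765.

\bibitem{CHJM} C.~J. Cotter, D.~D. Holm, H.~O. Jacobs, and D.~M. Meier, \emph{A jetlet hierarchy for ideal fluid dynamics}, J. Phys. A 47 (2014), 352001.

\bibitem{Cot} G.-H. Cottet, \emph{A new approach for the analysis of vortex methods in two and three dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 227--285.

\bibitem{DHM} R.~A. DeVore, R.~Howard, and C.~Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math. 63 (1989), 469--478.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{EM} D.~G. Ebin and J.~E. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

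\bibitem{GM} T.~O. Gallou\"et and Q.~M\'erigot, \emph{A Lagrangian scheme \`a la Brenier for the incompressible Euler equations}, Found. Comput. Math. 18 (2018), 835--865; arXiv:1605.00568.

\bibitem{Ha} O.~H. Hald, \emph{Convergence of vortex methods for Euler's equations II}, SIAM J. Numer. Anal. 16 (1979), 726--755.

\bibitem{JRD} H.~O. Jacobs, T.~S. Ratiu, and M.~Desbrun, \emph{On the coupling between an ideal fluid and immersed particles}, Physica D 265 (2013), 40--56. Numbering follows arXiv:1208.6561.

\bibitem{KR} M.~Kirchhart and C.~Rieger, \emph{A particle method without remeshing}, arXiv:1909.07449.

\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications III}, Springer, 1973.

\bibitem{MM} D.~Mumford and P.~W. Michor, \emph{On Euler's equation and `EPDiff'}, J. Geom. Mech. 5 (2013), 319--344.

\bibitem{NWW} F.~J. Narcowich, J.~D. Ward, and H.~Wendland, \emph{Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions}, Constr. Approx. 24 (2006), 175--186.

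\bibitem{Os} V.~I. Oseledets, \emph{On a new way of writing the Navier-Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys 44 (1989), 210--211.

\bibitem{RZ} C.~Rieger and B.~Zwicknagl, \emph{Sampling inequalities for infinitely smooth functions, with applications to interpolation and machine learning}, Adv. Comput. Math. 32 (2010), 103--129.

\bibitem{RNGGC} R.~Roy-Chowdhury, M.~S. Nabizadeh, O.~Gross, A.~Gruber, and A.~Chern, \emph{Vakonomic fluids}, arXiv:2607.18312.

\bibitem{Sch} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Ta} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Te} R.~Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. 20 (1975), 32--43.

\bibitem{Wh} H.~Whitney, \emph{Differentiable manifolds}, Ann. of Math. 37 (1936), 645--680.

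\bibitem{Yo} Y.~Yomdin, \emph{Remez-type inequality for discrete sets}, Israel J. Math. 186 (2011), 45--60.

\end{thebibliography}

\end{document}
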